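\documentclass[leqno]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}

\title{\textbf{The Problem of Simple Geodesics}\\
\textbf{in Dimension Three}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
The compact three-dimensional submanifolds of Euclidean space all of whose
geodesics have constant Frenet curvatures are classified, in arbitrary
codimension. The corresponding result for surfaces is due to Nikolayevsky.

Every such submanifold is shown to be locally homogeneous. Its universal
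covering is $\R^3$, a Berger sphere, a round sphere, or $S^2\times\R$.
In the first two cases the submanifold is an orbit of a group of motions.
In the last two it need not be, and the embeddings are characterized by
their chord functions.

The proof depends on the dimension of the closure of a generic geodesic.
When all geodesics are closed, the eigenvalues of the Laplacian are
computed exactly and the curvature is read off from the heat trace.
\end{abstract}

\section{Introduction}
A classical way of studying a submanifold of Euclidean space is to ask what
its geodesics look like as space curves. By Frenet's theorem a curve is
determined up to a motion by its curvatures, so the simplest curves are
those with constant curvatures. They are the orbits of one-parameter groups
of motions. Ferus and Schirrmacher \cite{FS} began the study of
submanifolds \emph{with simple geodesics}, i.e., submanifolds all of whose
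geodesics are curves of this kind. The problem is to determine all of them.
Here it is solved for compact submanifolds of dimension three, with no
restriction on the codimension.

The hypothesis concerns one geodesic at a time. The constant curvatures may
vary from one geodesic to another, and the motions that slide a geodesic
along itself are not assumed to preserve the submanifold. Nevertheless,
Theorem \ref{main} shows that in dimension three the induced metric is
locally homogeneous, and that only four geometries occur. It also describes
the embeddings in each case. In particular, a submanifold that is not
locally symmetric must be an orbit of a representation of $U(2)$.

In \cite{FS} the extrinsically symmetric submanifolds are characterized by
a further condition on the frequencies of their geodesics, and surfaces in
$\R^4$ are treated. Surfaces of low codimension are also considered in
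\cite{Kim}. The two-dimensional problem was settled by Nikolayevsky
\cite{N}: a compact surface with simple geodesics is either a flat torus or
the image of a round sphere under a polynomial map of a special structure.
In higher dimensions, the results known to us require additional
hypotheses, for example that the geodesics be plane curves (\cite{Hong},
\cite{Little}, \cite{Sak1}) or mutually congruent (\cite{Sak2}); see the
survey \cite{Chen}.

In section \ref{simple} the submanifold is shown to be analytic and its
\emph{rank} is defined as the dimension of the closure of a generic
geodesic. Rank three gives flat tori at once. The other two ranks require
different methods.

Rank two is studied in section \ref{ranktwo}. A generic geodesic then
carries a Jacobi field of constant length. By differentiating the lengths
of chords, a determinantal identity is obtained which forces the Jacobi
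operator to have constant eigenvalues (Theorem \ref{two}).

In rank one all geodesics are closed, and this case occupies section
\ref{rankone}. Functions are filtered by their degree along geodesics.
The Laplacian is proved to act by a scalar on each step of the filtration
(Proposition \ref{spectrum}), and this implies that the curvature is
constant (Theorem \ref{one}).

Several ideas are borrowed. The reduction of the Jacobi equation in section
\ref{ranktwo} is a special case of Wilking's transversal equation \cite{W}.
The continuation of quotients of Jacobi tensors to complex time comes from
Lempert and Sz\H{o}ke \cite{LS}. The polynomial behaviour of multiplicities
for a periodic geodesic flow goes back to Colin de Verdi\`ere \cite{CdV},
and the use of the second heat coefficient to recognize constant curvature
is classical (cf.\ \cite{BGM}).

The classification is stated and proved in section \ref{classification}.
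Finally, section \ref{examples} shows that every Berger metric occurs, and
gives explicit embeddings of $S^3$ and $S^2\times S^1$ that have simple
geodesics but are not orbits. Dimensions greater than three and non-compact
submanifolds are not covered by our results.

\section{Simple geodesics}\label{simple}
\subsection{Definitions}
Throughout, $M$ is a compact connected embedded $C^\infty$ submanifold of
$\R^N$, without boundary and of dimension $n\geq2$. Its unit tangent bundle
is $SM$. The geodesic with initial velocity $v$, regarded as a curve in
$\R^N$, is $c_v$. A Jacobi field is \emph{normal} if it is orthogonal to
the geodesic. The scalar product is extended bilinearly to $\C^N$, and
$|f|^2=\langle f,\bar f\rangle$.

A \emph{trigonometric polynomial} is a finite sum $\sum a_\mu e^{i\mu t}$
with real frequencies $\mu$. Its \emph{degree} is the greatest $\mu$ with
$a_\mu\neq0$. The degree of a product of scalar trigonometric polynomials
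is the sum of the degrees, and a real one of degree zero is constant.

\begin{definition}
A unit speed curve $c\colon\R\to\R^N$ is \emph{simple of order $d$} if
$c',\dotsc,c^{(d)}$ are everywhere linearly independent, $c^{(d+1)}$ lies
in their span, and the Frenet curvatures $\kappa_1,\dotsc,\kappa_{d-1}$ are
constant. The submanifold $M$ has \emph{simple geodesics} if $c_v$ is
simple for every $v\in SM$.
\end{definition}

\begin{lemma}[cf.\ \protect\cite{FS}]\label{W}
For a bounded unit speed curve $c\colon\R\to\R^N$ the following conditions
are equivalent:
\begin{enumerate}
\item[\emph{(i)}] $c$ is simple.
\item[\emph{(ii)}] $|c(t)-c(s)|$ depends only on $t-s$.
\item[\emph{(iii)}] There exist $0<\omega_1<\dots<\omega_m$, $f_0\in\R^N$
and non-zero $f_1,\dotsc,f_m\in\C^N$ such that
\begin{equation}\label{form}
c(t)=f_0+\sum_{j=1}^m\bigl(f_je^{i\omega_jt}+\bar f_je^{-i\omega_jt}\bigr),
\end{equation}
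where $\langle f_j,f_k\rangle=0$ for all $j,k\geq1$, and
$\langle f_j,\bar f_k\rangle=0$ for all distinct $j,k\geq1$.
\end{enumerate}
The order of the curve \eqref{form} is $2m$.
\end{lemma}
\begin{proof}
If (i) holds, the Frenet system has a constant skew-symmetric matrix.
Putting it in normal form and integrating gives (iii); there is no linear
term because $c$ is bounded. From (iii) one obtains
$|c(t)-c(s)|^2=4\sum_j|f_j|^2(1-\cos\omega_j(t-s))$, whence (ii).
Differentiating (ii) shows that all the products
$\langle c^{(k)},c^{(l)}\rangle$, $k,l\geq1$, are constant. The order and
the curvatures are determined by these products (\cite{Gluck}), so (i)
follows. Finally, the derivatives of \eqref{form} span the space generated
by the $2m$ vectors $\operatorname{Re}f_j$, $\operatorname{Im}f_j$.
\end{proof}

\subsection{Analyticity}
\begin{proposition}\label{analytic}
If $M$ has simple geodesics, then $M$ is a real-analytic submanifold.
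Moreover, the balls of radius $R$ about a fixed point of its universal
covering $\tilde M$ have volume $O(R^n)$.
\end{proposition}
\begin{proof}
Fix $x\in M$. The map $P_k(v)=c_v^{(k)}(0)$ is a homogeneous polynomial of
degree $k$ on $T_xM$. By \eqref{form}, the closed sets
\[
\{v\in T_xM:|P_k(v)|\leq C^k\text{ for all }k\geq1\},\qquad C=1,2,\dotsc,
\]
cover $T_xM$. By Baire's theorem one of them contains a cube.

A polynomial of degree $\leq k$ in one variable that is bounded by $1$ on a
given interval is bounded by $A^k$ on a given disc, with $A$ independent of
$k$. Applying this to each variable in turn and using homogeneity, we obtain
$|P_k(v)|\leq(C'|v|)^k$ on $T_xM\otimes\C$ for $k\geq1$. Hence
$\sum_kP_k/k!$ is an entire map of exponential type. It coincides with
$\exp_x\colon T_xM\to\R^N$, since every $c_v$ is entire. Thus $\exp_x$ is
an analytic parametrization of $M$ near $x$.

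The map $\exp_x$ is bounded on $T_xM$. By Bernstein's inequality
(\cite[Chapter 11]{Boas}), applied on real affine lines, its differential
is bounded too. Its lift to $\tilde M$ is therefore Lipschitz, and it maps
the ball of radius $R$ in $T_xM$ onto the ball of radius $R$ in $\tilde M$.
\end{proof}

\subsection{Genericity results}
Assume $M$ has simple geodesics, and let $2m$ be their maximal order. The
vectors $v\in SM$ for which $c_v$ has order $2m$ form an open set. Let $U$
be one of its connected components.

For $v\in U$, the vector $c_v^{(2m+1)}(0)$ is a combination of
$c_v'(0),\dotsc,c_v^{(2m)}(0)$ with coefficients analytic in $v$. Up to
sign, these are the coefficients of the polynomial
$\prod_j(X^2+\omega_j^2)$, whose roots are simple. Hence the data
$\omega=(\omega_1,\dotsc,\omega_m)$ and $f_0,\dotsc,f_m$ in \eqref{form}
are analytic functions on $U$.

\begin{definition}
Let $\Lambda\subseteq\R^m$ be the subspace defined by all the integer
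linear relations that $\omega_1,\dotsc,\omega_m$ satisfy identically on
$U$. Its dimension $r$ is called the \emph{rank}. A vector $v\in U$ is
\emph{generic} if $\omega(v)$ satisfies no other integer linear relation.
\end{definition}

The generic vectors are dense in $U$, as their complement is a countable
union of proper analytic subsets. The component $U$ is fixed once and for
all; we do not need to know that $r$ is independent of it.

\begin{lemma}\label{torus}
Let $v$ be generic and $c=c_v$. For $\eta\in\Lambda$ we set
\[
E_\eta(t)=\sum_{j=1}^m
\bigl(i\eta_jf_je^{i\omega_jt}-i\eta_j\bar f_je^{-i\omega_jt}\bigr).
\]
\begin{enumerate}
\item[\emph{(i)}] The closure of $c(\R)$ is an $r$-dimensional orbit of a
torus of rotations about $f_0$. In particular, $1\leq r\leq n$.
\item[\emph{(ii)}] Each $E_\eta$ is a Jacobi field along $c$. One has
$E_\omega=c'$ and
$\langle E_\eta,E_\zeta\rangle=2\sum_j|f_j|^2\eta_j\zeta_j$.
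\item[\emph{(iii)}] Every normal Jacobi field along $c$ has the form
$Y(t)=Z(t)+tE_\eta(t)$, where $Z$ is a trigonometric polynomial and
$\eta\in\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c^\eta$ be the curve obtained from \eqref{form} by replacing $f_j$ by
$e^{i\eta_j}f_j$. By Kronecker's theorem, the limits of the translates of
$c$ are precisely the curves $c^\eta$, $\eta\in\Lambda$. They are therefore
geodesics of $M$. This gives (i) and, by differentiating with respect to
$\eta$, also (ii).

A normal Jacobi field is the variation field of a family $c_{v(\epsilon)}$
with $v(\epsilon)\in U$. Differentiating \eqref{form} gives (iii), with
$\eta$ equal to the derivative of $\omega(v(\epsilon))\in\Lambda$ at
$\epsilon=0$.
\end{proof}

\begin{proposition}\label{extreme}
If $r=n$, then $M$ is an orbit of a torus of rotations. If $r=1$, then
after a homothety there is an integer $d$ such that every $c_v$, $v\in SM$,
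is a $2\pi$-periodic trigonometric polynomial of degree $\leq d$.
\end{proposition}
\begin{proof}
If $r=n$, the orbit in Lemma \ref{torus}(i) is open and closed in $M$.

If $r=1$, then $\omega=\lambda\cdot(k_1,\dotsc,k_m)$, where the $k_j$ are
positive integers and $\lambda$ is a function on $U$. In Lemma
\ref{torus}(iii) we then have $E_\eta=(\delta\lambda/\lambda)c'$, where
$\delta\lambda$ is the variation of $\lambda$. Since
$\langle Y,c'\rangle=0$ and $Z$ is bounded, $\delta\lambda=0$. The function
$\lambda$ is also invariant under the geodesic flow. Hence $d\lambda=0$ at
generic vectors, and $\lambda$ is constant. After a homothety $\lambda=1$.
The equation $\prod_{|k|\leq k_m}(d/dt-ik)\,c_v=0$ then holds for $v\in U$,
and by analyticity for all $v\in SM$.
\end{proof}

\section{Submanifolds of rank two}\label{ranktwo}
In this section $M$ has simple geodesics, $n=3$, $r=2$, and $c=c_v$ for a
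generic vector $v$.

\subsection{Basic formulas}
\begin{lemma}\label{scalar}
Let $\psi_1,\psi_2$ be independent real solutions of $\psi''+Q\psi=0$ on
$\R$. If $\psi_1^2$, $\psi_1\psi_2$ and $\psi_2^2$ are trigonometric
polynomials, then $Q$ is a positive constant.
\end{lemma}
\begin{proof}
Normalize the Wronskian to be $1$ and set $u=\psi_1^2$. The differential
equation gives
\[
4Q=\bigl((\psi_1\psi_2)''\bigr)^2-(\psi_1^2)''(\psi_2^2)'',
\qquad
4Qu^2=(u')^2-2uu''.
\]
By the first formula, $Q$ is a real trigonometric polynomial. The
right-hand side of the second has no frequency greater than $2\deg u$, so
$Q$ is constant. It is positive because all solutions are bounded.
\end{proof}

Choose $\eta\in\Lambda$ so that $E_1=E_\eta$ is a unit field orthogonal to
$c'$. Let $E_2$ complete $(c',E_1)$ to an orthonormal frame of $TM$ along
$c$. If $D$ is the covariant derivative, there is a function $a$ such that
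\[
DE_1=aE_2,\qquad DE_2=-aE_1.
\]
Let $R_t=R(\cdot,c')c'$ be the Jacobi operator on $c'(t)^\perp$. As $E_1$
is a Jacobi field, we have
\begin{equation}\label{Rmatrix}
R_tE_1=a^2E_1-a'E_2,\qquad R_tE_2=-a'E_1+bE_2,
\end{equation}
for a function $b$. Substituting $Y=\varphi E_1+\psi E_2$ into the Jacobi
equation gives
\[
(\varphi'-2a\psi)'=0,\qquad \psi''+2a\varphi'+(b-a^2)\psi=0.
\]
Hence $Y$ is a Jacobi field if and only if, for some constant $\ell$,
\begin{equation}\label{system}
\varphi'=\ell+2a\psi,\qquad \psi''+(b+3a^2)\psi=-2\ell a.
\end{equation}
Note that $\ell=\langle DY,E_1\rangle-\langle Y,DE_1\rangle$.

\begin{lemma}\label{trig}
One has $b+3a^2=\Omega^2$ for a constant $\Omega>0$. The function $a$ is a
trigonometric polynomial, and $\pm\Omega$ are not among its frequencies.
\end{lemma}
\begin{proof}
Write a normal Jacobi field as in Lemma \ref{torus}(iii). Since $r=2$,
every $E_\zeta$ is a constant combination of $c'$ and $E_1$. Therefore
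\[
\psi E_2=Z-\langle Z,c'\rangle c'-\langle Z,E_1\rangle E_1
\]
is a trigonometric polynomial, and so is $\varphi'$. In particular $\psi$
is bounded, and the product of the components $\psi$ of any two normal
Jacobi fields is a trigonometric polynomial. Lemma \ref{scalar}, applied to
the solutions of \eqref{system} with $\ell=0$, gives the first assertion.

For the complex solution with $\ell=0$ and $\psi=e^{i\Omega t}$ we have
$2a=e^{-i\Omega t}\varphi'$. Hence $a$ is a trigonometric polynomial. If
$\pm\Omega$ were frequencies of $a$, the solutions with $\ell=1$ would have
unbounded $\psi$.
\end{proof}

Write $a=\sum a_\mu e^{i\mu t}$. A basis of the complex normal Jacobi
fields consists of $E_1$ and three fields
$Y_\nu=\varphi_\nu E_1+\psi_\nu E_2$, $\nu\in\{+,-,0\}$, where
$Y_-=\bar Y_+$ and
\[
\psi_\pm=e^{\pm i\Omega t}\quad(\ell=0),
\qquad
\psi_0=\sum_\mu\frac{2a_\mu}{\mu^2-\Omega^2}\,e^{i\mu t}\quad(\ell=1).
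\]

\subsection{The chord identity}
Let $Y$ be the variation field of a family of unit speed geodesics.
Differentiating condition (ii) of Lemma \ref{W} shows that
\begin{equation}\label{beta}
\beta_Y(\tau)=\langle c(s+\tau)-c(s),\,Y(s+\tau)-Y(s)\rangle
\end{equation}
does not depend on $s$. We extend $\beta_Y$ linearly to complex fields and
write $\beta_\nu=\beta_{Y_\nu}$. These functions are analytic in $\tau$.

\begin{theorem}\label{two}
The functions $a$ and $b$ are constant, so that $R_t$ has the constant
eigenvalues $a^2$ and $\Omega^2-3a^2$. If $a\neq0$, then $\beta_Y=0$ for
every normal Jacobi field $Y$ with $\ell=0$.
\end{theorem}
\begin{proof}
Put $t=s+\tau$ and $w=c(t)-c(s)$. By \eqref{form},
\[
\langle w,E_1(t)\rangle=\langle w,E_1(s)\rangle
=2\sum_j|f_j|^2\eta_j\sin\omega_j\tau=:\sigma(\tau).
\]
The function $\sigma$ is not identically zero, because $\eta\neq0$. We
obtain $\beta_{E_1}=0$ and
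\[
\beta_\nu(\tau)-\sigma(\tau)\bigl(\varphi_\nu(t)-\varphi_\nu(s)\bigr)
=\langle w,E_2(t)\rangle\psi_\nu(t)-\langle w,E_2(s)\rangle\psi_\nu(s)
\]
for $\nu=+,-,0$. The two scalar products on the right do not depend on
$\nu$. Eliminating them gives the identity
\begin{equation}\label{det}
\sigma(\tau)\det\bigl(\psi_\nu(s),\ \psi_\nu(t),\
\varphi_\nu(t)-\varphi_\nu(s)\bigr)
=\det\bigl(\psi_\nu(s),\ \psi_\nu(t),\ \beta_\nu(\tau)\bigr),
\end{equation}
where the three rows are indexed by $\nu$. For fixed $\tau$, both sides are
trigonometric polynomials in $s$. We compare their degrees.

If $a$ vanishes identically there is nothing to prove, so we assume it does
not. Let $\alpha\geq0$ be its degree. Then $\alpha\neq\Omega$ by Lemma
\ref{trig}, and the leading coefficient of $\psi_0$ is
$P=2a_\alpha/(\alpha^2-\Omega^2)\neq0$.

\emph{The left-hand side.} By \eqref{system},
$\varphi_\nu(t)-\varphi_\nu(s)=\int_s^t(\ell+2a\psi_\nu)$. If $\alpha=0$,
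the three rows have the single frequencies $\Omega,-\Omega,0$, and the
determinant does not depend on $s$. If $\alpha>0$, its frequencies are at
most $2\alpha$, and the coefficient of $e^{2i\alpha s}$ is
$2a_\alpha P\,\Theta(\tau)$, where
\[
\Theta(\tau)=\det\Bigl(1,\ e^{i\mu\tau},\
\int_0^\tau e^{i(\alpha+\mu)x}\,dx\Bigr)_{\mu=\Omega,-\Omega,\alpha}.
\]
Expanding at $\tau=0$ gives $\Theta(\tau)=-\frac1{12}V\tau^4+O(\tau^5)$,
where $V$ is the Vandermonde determinant of the distinct numbers
$i\Omega,-i\Omega,i\alpha$. Thus $\Theta$ is not identically zero. In both
cases, for all $\tau$ outside a discrete set, the left-hand side of
\eqref{det} has no frequency greater than $2\alpha$, and it has degree
exactly $2\alpha$ if $\alpha>0$.

\emph{The right-hand side.} The cofactor of $\beta_0$ does not depend on
$s$. The cofactor of $\beta_+$ has no frequency greater than
$\alpha-\Omega$. The cofactor of $\beta_-$ has no frequency greater than
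$\alpha+\Omega$, and its coefficient at this frequency is
$\pm P(e^{i\alpha\tau}-e^{i\Omega\tau})$.

Suppose $\beta_-$ is not identically zero. Then the right-hand side has
degree $\alpha+\Omega>0$ for all $\tau$ outside a discrete set. This forces
$\alpha>0$ and $2\alpha=\alpha+\Omega$, contrary to $\alpha\neq\Omega$.
Hence $\beta_-=0$ and $\beta_+=\bar\beta_-=0$. The right-hand side is then
independent of $s$, so $\alpha=0$.

Thus $a$ is constant, and so is $b=\Omega^2-3a^2$. The eigenvalues are read
off from \eqref{Rmatrix}. The last assertion holds because $E_1,Y_+,Y_-$
span the normal Jacobi fields with $\ell=0$.
\end{proof}

\section{Submanifolds of rank one}\label{rankone}
In this section $M$ is analytic, $n=3$, and every $c_v$, $v\in SM$, is a
$2\pi$-periodic trigonometric polynomial of degree $\leq d$. We set
$z=e^{it}$. The Laplacian is $\Delta=\operatorname{div}\nabla$.

\subsection{Basic definitions}
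\begin{definition}
For $k\geq0$, let $\A_k$ be the space of real functions $u\in C^\infty(M)$
such that $u\circ c_v$ is a trigonometric polynomial of degree $\leq k$ (or
zero) for every $v\in SM$. We also set $\A_{-1}=0$.
\end{definition}

Clearly $\A_k\A_l\subseteq\A_{k+l}$, and the coordinate functions
$x^1,\dotsc,x^N$ lie in $\A_d$. A function in $\A_k$ is determined by its
$2k$-jet at one point, so $\dim\A_k<\infty$. If $u\in\A_k$ and $Y$ is a
normal Jacobi field, then $du(Y)$ is the variation of $u$ along a family of
unit speed geodesics. Hence it is again a $2\pi$-periodic trigonometric
polynomial of degree $\leq k$. In particular, so is $Y$ itself, with $k=d$.

Along $c=c_v$ choose a parallel orthonormal frame of $c'^\perp$. Let $A$
and $B$ be the $2\times2$ Jacobi tensors with $A(0)=B'(0)=0$ and
$A'(0)=B(0)=I$, and let $A_1,A_2,B_1,B_2$ be the Jacobi fields given by
their columns. As the Jacobi flow is symplectic,
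\begin{equation}\label{sympl}
BA^{T}=AB^{T},\qquad B(A')^{T}-A(B')^{T}=I.
\end{equation}

\begin{lemma}\label{gradient}
If $u\in\A_k$ and $w\in\A_l$, then
$\langle\nabla u,\nabla w\rangle\in\A_{k+l}$. Consequently,
$\Delta\A_k\subseteq\A_{k+2d}$.
\end{lemma}
\begin{proof}
By the second identity in \eqref{sympl}, along $c$ we have
\[
\langle\nabla u,\nabla w\rangle=(u\circ c)'(w\circ c)'
+\sum_{j=1}^2\bigl(du(B_j)\,dw(DA_j)-du(A_j)\,dw(DB_j)\bigr).
\]
Substitute $dw(DY)=(dw(Y))'-\nabla^2w(c',Y)$. The Hessian terms cancel by
the first identity in \eqref{sympl}, and the remaining terms are
trigonometric polynomials of degree $\leq k+l$.

The last assertion follows from
$\Delta u=\sum_j\langle\nabla x^j,\nabla\langle\nabla x^j,\nabla u\rangle\rangle$.
This formula holds on every submanifold of $\R^N$, since
$\sum_j\nabla x^j\otimes\nabla x^j$ is the inverse metric and
$\sum_j\nabla_{\nabla x^j}\nabla x^j=0$.
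\end{proof}

\subsection{Jacobi fields at infinity}
Let $h(v,t)=A^{T}A$, regarded as an endomorphism of $v^\perp$. Its entries
$\langle A_j,A_k\rangle$ are Laurent polynomials in $z$. The coefficients
of $\det h$ are analytic functions on $SM$. Let $4\rho$ be the greatest
degree of $\det h$ for $v\in SM$. It is a positive integer, because
$\det h=t^4+O(t^5)$, and it is attained on a dense open set
$\mathcal O\subseteq SM$.

\begin{lemma}\label{decay}
For every $v\in SM$, the entries of $h$ have degree less than $4\rho$.
\end{lemma}
\begin{proof}
The matrix $S=A^{-1}B=h^{-1}A^{T}B$ is a rational function of $z$, and
$dS/dt=-h^{-1}$. Suppose $S$ is finite at $z=\infty$. Then
$h^{-1}=-iz\,dS/dz=O(1/z)$. The entries of $h$ are, up to sign and order,
those of $(\det h)h^{-1}$, so the assertion holds for $v$. Since it is a
closed condition on $v$, it suffices to prove the following claim: along
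any geodesic $c$, the matrix $S$ attached to $v=c'(s)$ is finite at
$z=\infty$ for all $s$ outside a discrete set.

Let $\mathcal J$ be the four-dimensional space of normal Jacobi fields
along $c$. Define $\Pi(t)\in\bigwedge^2\mathcal J^*$ by
$\Pi(t)(Y,\tilde Y)=\det(Y(t),\tilde Y(t))$, and let $V$ be the real span
of all the $\Pi(t)$. The exterior product is a symmetric bilinear form on
$\bigwedge^2\mathcal J^*$. We first show that it is non-degenerate on $V$.

Let $q_1,q_2,p_1,p_2$ be the components of $Y(0)$ and $DY(0)$, which form a
basis of $\mathcal J^*$. Then
\begin{gather*}
\Pi(0)=q_1\wedge q_2,\qquad \Pi'(0)=p_1\wedge q_2+q_1\wedge p_2,\\
\Pi''(0)=2p_1\wedge p_2-(\operatorname{tr}R_0)\,q_1\wedge q_2.
\end{gather*}
These three forms span a non-degenerate subspace $V_0\subseteq V$. Every
$\Pi(t)$ is orthogonal to the symplectic form
$p_1\wedge q_1+p_2\wedge q_2$. The orthogonal complement of this form is
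the orthogonal sum $V_0\oplus V_1$, where $V_1$ is spanned by
\[
q_1\wedge p_1-q_2\wedge p_2,\qquad q_1\wedge p_2+q_2\wedge p_1.
\]
These two forms are orthogonal, and both have square
$-2\,q_1\wedge p_1\wedge q_2\wedge p_2$. Hence $V_1$ is definite, and
$V=V_0\oplus(V\cap V_1)$ is non-degenerate.

Up to sign, the components of $\Pi/\det A$ in the basis $A_1,A_2,B_1,B_2$
are $1$, the entries of $S$, and $\det S$. Thus $\Pi/\det A$ is a rational
function of $z$ with values in $V\otimes\C$. Let $\Pi_\infty\neq0$ be its
leading coefficient at $z=\infty$. By non-degeneracy, the analytic function
$s\mapsto\Pi(s)\wedge\Pi_\infty$ is not identically zero.

Now let $A_1^s,A_2^s$ be the Jacobi fields attached to $v=c'(s)$. They span
the kernel of $\Pi(s)$, so $\Pi(t)(A_1^s,A_2^s)$ is a non-zero constant
multiple of $\Pi(s)\wedge\Pi(t)$. By Cramer's rule, the entries of the
corresponding matrix $S$ are quotients
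$\Pi(t)(Y,\tilde Y)/\Pi(t)(A_1^s,A_2^s)$. They are finite at $z=\infty$
whenever $\Pi(s)\wedge\Pi_\infty\neq0$. This proves the claim.
\end{proof}

\subsection{The spectrum}
\begin{proposition}\label{spectrum}
If $u\in\A_k$, then $\Delta u+k(k+2\rho)u\in\A_{k-1}$. Every eigenvalue of
$-\Delta+\rho^2$ has the form $(k+\rho)^2$ for an integer $k\geq0$.
\end{proposition}
\begin{proof}
Let $v\in\mathcal O$, with base point $x$. In polar coordinates about $x$
the metric is $dt^2+h$, and therefore
\[
\Delta u=u_{tt}+\tfrac12(\log\det h)_t\,u_t
+\operatorname{div}(h^{-1}\nabla u)
+\tfrac12\langle h^{-1}\nabla u,\nabla\log\det h\rangle,
\]
where on the right $\nabla$ and $\operatorname{div}$ refer to the unit
sphere of $T_xM$. All the terms are rational functions of $z$, so this is
an identity of rational functions.

Near $v$ the leading coefficient of $\det h$ does not vanish. Hence, as
$z\to\infty$,
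\[
(\log\det h)_t=4i\rho+O(1/z),\qquad\nabla\log\det h=O(1).
\]
By Lemma \ref{decay}, $h^{-1}$ and its derivatives along the sphere are
$O(1/z)$. The function $u$ and its derivatives along the sphere are
$O(z^k)$. If $u=u_kz^k+O(z^{k-1})$, it follows that
\[
\Delta u=-k(k+2\rho)\,u_kz^k+O(z^{k-1}).
\]
By Lemma \ref{gradient}, $(\Delta u+k(k+2\rho)u)\circ c_v$ is a real
trigonometric polynomial of degree $\leq k+2d$. We have just shown that it
has no frequency $\geq k$ when $v\in\mathcal O$. By continuity the same
holds for all $v$, which is the first assertion.

The finite-dimensional spaces $\A_k$ are thus invariant under the symmetric
operator $\Delta$. On the $L^2$-orthogonal complement of $\A_{k-1}$ in
$\A_k$, the operator $-\Delta$ is multiplication by $k(k+2\rho)$. The union
of the $\A_k$ contains all the polynomials restricted to $M$, so it is
dense in $L^2(M)$. Hence there are no other eigenvalues.
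\end{proof}

\begin{theorem}\label{one}
The submanifold $M$ has constant curvature $\rho^2$.
\end{theorem}
\begin{proof}
Let $L=-\Delta+\rho^2$, and let $n_k\geq0$ be the multiplicity of
$(k+\rho)^2$ as an eigenvalue of $L$. We first show that $n_k$ is
eventually a polynomial on each residue class modulo some integer $q$.

The geodesic flow is an action of $\R/2\pi\mathbb Z$ on the compact
manifold $SM$, without fixed points. Hence there is an integer $q$ such
that all its periods are multiples of $2\pi/q$. Moreover, the fixed set of
each time-$T$ map is clean, with components of dimension $\leq5$. Choose
$\zeta\in C_c^\infty(-2\pi/q,2\pi/q)$, equal to $1$ near $0$, whose
translates by the multiples of $2\pi/q$ add up to $1$.

We apply the trace formula of Duistermaat and Guillemin
(\cite[Corollary 1.2, Proposition 2.1 and Theorem 4.5]{DG}) to $\sqrt L$.
Under the preceding conditions it states that, for
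$T\in(2\pi/q)\mathbb Z$,
\[
\int\zeta(t-T)\,e^{iyt}\,\operatorname{Tr}e^{-it\sqrt L}\,dt
=e^{iyT}\sigma_T(y),
\]
where $\sigma_T$ has an asymptotic expansion in the powers $y^{2-j/2}$,
$j\geq0$, as $y\to+\infty$. For $y=k+\rho$, the distribution
$e^{iyt}\operatorname{Tr}e^{-it\sqrt L}$ is $2\pi$-periodic with mean value
$n_k$. Therefore
\[
2\pi n_k=\sum_{l=0}^{q-1}e^{2\pi il(k+\rho)/q}\,\sigma_{2\pi l/q}(k+\rho).
\]
On each residue class modulo $q$, the third differences of $n_k$ thus tend
to zero. Being integers, they eventually vanish. So on each class $n_k$
coincides, for large $k$, with a polynomial of degree $\leq2$.

By the Euler--Maclaurin formula, the sum of $y^je^{-ty^2}$ over an
arithmetic progression of positive numbers $y$ is asymptotic, as
$t\to0^+$, to a multiple of $t^{-(j+1)/2}$ plus a power series in $t$.
Consequently, the expansion of
$\operatorname{Tr}e^{-tL}=\sum_kn_ke^{-t(k+\rho)^2}$ contains no term in
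$t^{1/2}$.

On the other hand, if $\mathrm s$ is the scalar curvature, then
(cf.\ \cite{BGM})
\[
\operatorname{Tr}e^{t\Delta}\sim(4\pi t)^{-3/2}\int_M
\Bigl(1+\frac{\mathrm s}{6}\,t
+\frac{5\mathrm s^2-2|\mathrm{Ric}|^2+2|R|^2}{360}\,t^2+\cdots\Bigr).
\]
In dimension three, $|R|^2=4|\mathrm{Ric}|^2-\mathrm s^2$ and
$|\mathrm{Ric}|^2=|\mathrm{Ric}_0|^2+\mathrm s^2/3$, where $\mathrm{Ric}_0$
is the traceless Ricci tensor. Multiplying by $e^{-\rho^2t}$, we find that
the coefficient of $t^{1/2}$ in $\operatorname{Tr}e^{-tL}$ is
\[
(4\pi)^{-3/2}\int_M\Bigl(\frac12\Bigl(\frac{\mathrm s}{6}-\rho^2\Bigr)^2
+\frac{|\mathrm{Ric}_0|^2}{60}\Bigr).
\]
Since it vanishes, $\mathrm{Ric}_0=0$ and $\mathrm s=6\rho^2$.
\end{proof}

\section{The classification problem}\label{classification}
\subsection{Chord functions}
\begin{definition}
The \emph{chord function} of a map $f\colon X\to\R^N$ is
$\chi(x,y)=|f(x)-f(y)|^2$. If $X$ is a Riemannian manifold, a function $C$
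on $X\times X$ is \emph{stationary} if $C(\gamma(s),\gamma(t))$ depends
only on $t-s$ for every geodesic $\gamma$.
\end{definition}

The chord function determines $f$ up to a motion. By Lemma \ref{W}, a
bounded isometric immersion of a complete manifold has simple geodesics if
and only if its chord function is stationary. Below, $S^n$ is the unit
sphere of $\R^{n+1}$, $n\geq2$.

\begin{lemma}\label{invariants}
A complex polynomial function $C$ on $S^n\times S^n$ is stationary if and
only if it is a polynomial in $\langle x,y\rangle$ and the components of
$x\wedge y$.
\end{lemma}
\begin{proof}
On a unit speed great circle $\gamma$, with $x=\gamma(s)$ and
$y=\gamma(s+\tau)$, we have $\langle x,y\rangle=\cos\tau$ and
$x\wedge y=\sin\tau\,\gamma(0)\wedge\gamma'(0)$. So the condition is
sufficient.

Let $C$ be stationary. Then $C(-x,-y)=C(x,y)$, and the even and odd parts
of $C$ in $y$ are stationary. Hence we may assume that $C$ is the
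restriction of a polynomial of bidegree $(k,k)$ on
$\R^{n+1}\times\R^{n+1}$. By homogeneity, $C(x,y)$ does not change when the
same rotation of a plane containing $x$ and $y$ is applied to both vectors.

The group $SL(2,\R)$ acts by linear substitutions of the pair $(x,y)$.
Every element of the finite-dimensional module generated by $C$ has the
same rotation invariance. This module is generated by its highest weight
vectors. These are polynomials $\Phi$ of some bidegree $(k+j,k-j)$,
$j\geq0$, with $\Phi(x,y+\lambda x)=\Phi(x,y)$.

On an oriented plane, the two invariance properties show that $\Phi(x,y)$
is a constant multiple of $|x|^{2j}\det(x,y)^{k-j}$. Hence
$\Psi=\Phi/|x|^{2j}$ is $SL(2,\R)$-invariant. In particular,
$|y|^{2j}\Phi(x,y)=|x|^{2j}\Phi(y,-x)$, so $\Psi$ is a polynomial. By the
first fundamental theorem of invariant theory for $SL_2$, it is a
polynomial in $x\wedge y$. The module generated by $\Phi=|x|^{2j}\Psi$
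therefore lies in the algebra generated by $|x|^2$, $\langle x,y\rangle$,
$|y|^2$ and $x\wedge y$, and so does $C$.
\end{proof}

\begin{lemma}\label{symmetric}
Let $X=S^n$ or $X=S^n\times\R$, and let $f\colon X\to\R^N$ be a bounded
analytic isometric immersion with simple geodesics. In the first case,
$\chi$ is a polynomial in $\langle x,y\rangle$ and $x\wedge y$. In the
second,
\begin{equation}\label{product}
\chi\bigl((x,p),(y,q)\bigr)
=\sum_j\Psi_j\bigl(\langle x,y\rangle,x\wedge y\bigr)\,e^{i\mu_j(q-p)}
\end{equation}
for finitely many polynomials $\Psi_j$ and real numbers $\mu_j$.
\end{lemma}
\begin{proof}
Consider the unit speed great circles of $S^n$, or of all the slices
$S^n\times\{p\}$. They form a connected analytic manifold, on which the
Fourier coefficients of the restrictions of $f$ are analytic functions. On
each circle only finitely many coefficients are non-zero. By Baire's
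theorem and analyticity, the degrees are bounded by some $k$.

The smooth functions on $S^n$ of degree $\leq k$ along every great circle
form a finite-dimensional space that is invariant under rotations. Hence
they are polynomials. In the first case $f$ is thus a polynomial map, and
Lemma \ref{invariants} applies.

In the second case $f(x,p)=\sum_\alpha P_\alpha(x)g_\alpha(p)$, with
linearly independent polynomial functions $P_\alpha$. The $g_\alpha$ are
linear combinations of restrictions of $f$ to vertical geodesics, so they
are trigonometric polynomials. Therefore
$\chi=\sum_{\mu,\nu}C_{\mu\nu}(x,y)e^{i(\mu p+\nu q)}$, with polynomial
coefficients. Along the geodesic $(\gamma(s),\lambda s)$, where $\gamma$ is
a unit speed great circle, the sum
\[
\sum_{\mu,\nu}e^{i\lambda(\mu+\nu)s}\,e^{i\lambda\nu\tau}\,
C_{\mu\nu}\bigl(\gamma(s),\gamma(s+\tau)\bigr)
\]
is independent of $s$. The last factor has integer frequencies in $s$. For
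$\lambda$ outside a countable set, distinct values of $\mu+\nu$ give
distinct values of $\lambda(\mu+\nu)$ modulo $\mathbb Z$. Hence the partial
sum
\[
\sum_{\mu+\nu=\kappa}e^{i\lambda\nu\tau}\,
C_{\mu\nu}\bigl(\gamma(s),\gamma(s+\tau)\bigr)
\]
vanishes if $\kappa\neq0$, and is independent of $s$ if $\kappa=0$. By
continuity this holds for every $\lambda$. For $\tau\neq0$ the functions
$\lambda\mapsto e^{i\lambda\nu\tau}$ are linearly independent. So
$C_{\mu\nu}=0$ unless $\mu+\nu=0$, and each $C_{-\nu,\nu}$ is stationary.
Lemma \ref{invariants} now gives \eqref{product}.
\end{proof}

\subsection{The classification theorem}
We use the following theorem of Berndt and Vanhecke \cite{BV}: if the
eigenvalues of the Jacobi operator are constant along every geodesic of a
complete, simply connected, analytic Riemannian $3$-manifold, then the
manifold is naturally reductive homogeneous. It is then a space form or one
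of the spaces with a four-dimensional isometry group; namely,
$S^2\times\R$, $H^2\times\R$, the Heisenberg group, $\widetilde{SL}(2,\R)$,
or a Berger sphere.

By a \emph{Berger sphere} we mean $S^3\subset\C^2$ with a $U(2)$-invariant
metric of non-constant curvature. Its geodesics are orbits of one-parameter
subgroups of $U(2)$. The centre of $U(2)$ generates a unit Killing field
$\xi$. There are constants $\delta\neq0$ and $\epsilon\neq0$ such that
\begin{equation}\label{Berger}
\nabla_X\xi=\delta\,X\times\xi,\qquad
K(\mathbf n^\perp)=\delta^2+\epsilon\,\langle\mathbf n,\xi\rangle^2,
\end{equation}
where $K(\mathbf n^\perp)$ is the sectional curvature of the plane with
unit normal $\mathbf n$ (cf.\ \cite[Section 2]{Daniel}).

\begin{theorem}\label{main}
Let $M$ be a compact connected three-dimensional submanifold of $\R^N$. Let
$f\colon\tilde M\to\R^N$ be its universal covering followed by the
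inclusion, and let $\chi$ be the chord function of $f$. Then $M$ has simple
geodesics if and only if, after a translation and a homothety, one of the
following conditions holds:
\begin{enumerate}
\item[\emph{(a)}] $M$ is flat and is an orbit of a torus of orthogonal
transformations.
\item[\emph{(b)}] $\tilde M$ is a Berger sphere and $f$ is equivariant with
respect to an orthogonal representation of $U(2)$.
\item[\emph{(c)}] $\tilde M=S^3$ and $\chi$ is a polynomial in
$\langle x,y\rangle$ and $x\wedge y$.
\item[\emph{(d)}] $\tilde M=S^2\times\R$ and $\chi$ has the form
\eqref{product}.
\end{enumerate}
In particular, every such submanifold is locally homogeneous.
\end{theorem}
\begin{proof}
In cases (a) and (b) the geodesics are orbits of one-parameter groups of
rotations. In cases (c) and (d) the function $\chi$ is stationary, by Lemma
\ref{invariants}. So each of the conditions is sufficient.

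Conversely, assume $M$ has simple geodesics. It is analytic by Proposition
\ref{analytic}, and its rank is $1$, $2$ or $3$. If $r=3$, then (a) holds
by Proposition \ref{extreme}. If $r=1$, then $\tilde M$ is a round sphere
by Proposition \ref{extreme} and Theorem \ref{one}, and (c) holds by Lemma
\ref{symmetric}.

Assume $r=2$. By Theorem \ref{two}, the derivatives along the geodesic flow
of the traces of the Jacobi operator and of its square vanish at every
generic vector. By density and analyticity, they vanish on all of $SM$.
Hence $\tilde M$ belongs to the list recalled above.

The space $\R^3$ is excluded, because the eigenvalues $a^2$ and
$\Omega^2-3a^2$ cannot both vanish. The spaces $H^3$, $H^2\times\R$ and
$\widetilde{SL}(2,\R)$ have exponential volume growth, and the Heisenberg
group has growth of order $R^4$. They are excluded by Proposition
\ref{analytic}. If $\tilde M$ is a round sphere or $S^2\times\R$, then
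Lemma \ref{symmetric} gives (c) or (d).

It remains to prove (b) when $\tilde M$ is a Berger sphere. Let $\gamma$ be
a lift of a generic geodesic that is not tangent to $\xi$. The product
$\langle\xi,\gamma'\rangle$ is constant. Hence
$\xi^\perp=\xi-\langle\xi,\gamma'\rangle\gamma'$ is a normal Jacobi field
of constant non-zero length. By \eqref{Berger}, the Jacobi operator has two
distinct eigenvalues. One of them is $\delta^2$, with eigenvector
$\xi^\perp$, and the eigenvectors rotate with angular speed $|\delta|$.

By \eqref{Rmatrix} and Theorem \ref{two}, $E_1$ is an eigenvector with
eigenvalue $a^2$, and it rotates with angular speed $|a|$. Therefore
$a^2=\delta^2\neq0$, and $E_1$ is a constant multiple of $\xi^\perp$.

Let $X$ be a Killing field of the action of $U(2)$. Along $\gamma$ it is
the sum of a constant multiple of $\gamma'$ and a normal Jacobi field $Y$.
Since $X$ commutes with $\xi$,
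\[
\langle DY,\xi^\perp\rangle-\langle Y,D\xi^\perp\rangle
=\langle DX,\xi\rangle-\langle X,D\xi\rangle
=\langle[X,\xi],\gamma'\rangle=0.
\]
Thus $Y$ has $\ell=0$, and $\beta_Y=0$ by Theorem \ref{two}. We also have
$\beta_{\gamma'}=0$, because $\chi$ is stationary. By \eqref{beta}, the
derivative of $\chi$ along the vector field $(X,X)$ vanishes at all the
pairs $(\gamma(s),\gamma(t))$. Such pairs are dense in a non-empty open
subset of $\tilde M\times\tilde M$. By analyticity, $\chi$ is invariant
under $U(2)$.

For $g\in U(2)$, the rule $f(x)\mapsto f(gx)$ is therefore a well-defined
bijection of $M$ that preserves Euclidean distances. It extends uniquely to
a motion of the affine hull of $M$. We obtain a continuous action of $U(2)$
that fixes the centre of mass of $M$. Taking this point as the origin, and
letting the group act trivially on the orthogonal complement of the hull,
we arrive at (b).
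\end{proof}

\subsection{Remarks on the classification}
\begin{remark}
Section \ref{rankone} does not use the orthogonality relations in Lemma
\ref{W}(iii), except through the analyticity of $M$. The proof of
Proposition \ref{analytic} does not use them either. Hence a compact
connected three-dimensional submanifold has constant positive curvature as
soon as its unit speed geodesics are trigonometric polynomials with a
common period and bounded degree.
\end{remark}

\begin{remark}
On a surface the normal Jacobi equation is scalar, and an argument like
that of Lemma \ref{scalar} gives the constancy of the Gaussian curvature.
That result belongs to \cite{N}. In dimension three the curvature need not
be constant, and no scalar equation is available in rank one.
\end{remark}

\begin{remark}
The hypothesis $n=3$ is used in an essential way in three places: in the
reduction \eqref{system} to a scalar equation, in Lemma \ref{decay}, and in
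the positivity of the heat coefficient in Theorem \ref{one}. We do not know
whether a compact submanifold of dimension $n\geq4$ with simple geodesics
must be locally homogeneous.
\end{remark}

\section{Some examples}\label{examples}
\subsection{Berger spheres}
\begin{example}
Write the round metric of $S^3\subset\C^2$ as $g_H+g_V$, where $g_V$ is the
part along the Hopf fibres. For $\alpha\neq0$ and $k\geq1$, the map
\[
x\longmapsto\bigl(\alpha x,\ \beta\,x^{\otimes k},\ \gamma\,x\otimes\bar x\bigr)
\]
is a $U(2)$-equivariant embedding. It induces the metric
\[
(\alpha^2+k\beta^2+2\gamma^2)\,g_H+(\alpha^2+k^2\beta^2)\,g_V.
\]
By taking $k$ large and $\alpha$ small, any two positive coefficients can
be obtained. Hence every Berger metric occurs in case (b).
\end{example}

\subsection{Submanifolds that are not orbits}
\begin{example}
Let $e_0,\dotsc,e_n$ be the standard basis of $\R^{n+1}$, $n\geq2$. For
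$x\in S^n$, the vectors $u_j(x)=2x_jx-e_j$ have unit length. We set
\[
f(x)=\tfrac13\bigl(x\otimes u_0(x),\ u_1(x),\dotsc,u_n(x)\bigr).
\]
Let $x$ and $y$ differ by an arc $\tau$ of a great circle. Let $\sigma_j$
be the squared length of the projection of $e_j$ onto the plane of that
circle. Then $0\leq\sigma_j\leq1$, $\sum_j\sigma_j=2$, and
\[
\langle u_j(x),u_j(y)\rangle=1-2|x_jy-y_jx|^2=1-2\sigma_j\sin^2\tau.
\]
Therefore
\[
9\,\langle f(x),f(y)\rangle
=n+\cos\tau-4\sin^2\tau+2\sigma_0(1-\cos\tau)\sin^2\tau.
\]
Along each great circle this depends only on $\tau$. Its second derivative
at $\tau=0$ is $-9$, and it equals $n+1$ only when $\cos\tau=1$. Hence $f$
is an isometric embedding with simple geodesics. The fourth derivative at
$\tau=0$ gives the first curvature of the geodesic:
\[
\kappa_1^2=\tfrac13\,(11+8\sigma_0).
\]
All the geodesics through $e_0$ have $\sigma_0=1$, whereas among those
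through $e_1$ every value $\sigma_0\in[0,1]$ occurs. So no motion
preserving $f(S^n)$ takes $f(e_0)$ to $f(e_1)$.

For $n=3$ this is a submanifold of type (c) that is not an orbit. For
$n=2$, the product of $f(S^2)$ with a circle is of type (d). It is not an
orbit either, because its isometries preserve the foliation by spheres and
the same test applies to the geodesics tangent to them. Thus cases (c) and
(d) of Theorem \ref{main} cannot be strengthened to equivariance.
\end{example}

\end{document}
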